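# Certifying solution geometry in the Sherrington–Kirkpatrick model: free energy, counts and a threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Hsieh, Mohanty and Xu initiated the study of certified counting, in which an algorithm must prove that a random instance has few good assignments. For the Sherrington–Kirkpatrick (SK) model they gave an upper bound with no matching hardness result. We address the following question:

> *What is the best bound on the SK partition function that can be proved in subexponential time?*

Let $h(q)$ be the entropy of a sign with mean $\sqrt q$, and let
$$F(\beta)=\max_{q\in[0,1]:\ \beta(1-q)\le1}\Big\{\beta q+h(q)+\tfrac{\beta^2}{4}(1-q)^2\Big\}.$$

1. **Free energy.** For every $\beta,\varepsilon>0$, we certify in time $\exp(n^{1-\Omega(1)})$ that the free energy is at most $F(\beta)+\varepsilon$.
2. **Counts.** We find the exact certifiable exponent of the number of assignments at every energy from about $1.274$ up to the spectral bound $2$. In polynomial time, we also obtain the bound on large independent sets conjectured by Hsieh, Mohanty and Xu.
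3. **Threshold.** The certificate equals the true free energy exactly when $\beta\le\beta_*\approx0.7825$, which lies strictly inside the high-temperature phase.

Finally, we show that improving on $F$ at any temperature is either impossible or would beat the spectral bound for the ground state.

## 1 Introduction

The SK model is a basic example of a gap between what is true of a random instance and what can be proved about it. Let $W$ be drawn from the Gaussian orthogonal ensemble (GOE), scaled so that its spectrum fills $[-2,2]$. The maximum of $x^\top Wx/n$ over $x\in\{\pm1\}^n$ is about $1.526$ [Tal06]. The top eigenvalue certifies the bound $2$. There is substantial evidence that no subexponential-time algorithm certifies a smaller constant [BKW20, GJJ+20].

Hsieh, Mohanty and Xu [HMX21] proposed to look inside such gaps by counting. They certified that at most $\exp(O(\eta^{3/5}\log\frac1\eta)n)$ assignments come within a factor $1-\eta$ of the spectral bound. Their broader aim was to describe the solution space as an algorithm sees it. For SK, the natural quantities are
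$$N_\alpha(W)=\#\{x:x^\top Wx\ge\alpha n\},\qquad f_\beta(W)=\frac1n\log\sum_x\exp\Big(\frac\beta2x^\top Wx\Big).$$
The Parisi formula gives the typical value of the free energy $f_\beta$.

> *Is there also an exact formula for its certifiable value?*

**Theorem 1.1 (Informal).** *The bound $F(\beta)$ is certifiable in subexponential time at every temperature. No smaller constant is, unless the spectral bound can be beaten in subexponential time.*

**A threshold for certification.** For $\beta<1$ the true free energy is $\log2+\beta^2/4$ [ALR87], and the partition function of a typical instance can be approximated in polynomial time [HLMM26]. However, $F$ separates from the true value at $\beta_*\approx0.7825$. So, under the same hardness assumption, on $(\beta_*,1)$ an algorithm can compute the answer but cannot prove it.

### 1.1 Our Contributions

**Definition 1.2.** A deterministic algorithm *certifies* $f\le C$ if its output is at least $f(W)$ on every input $W$, and is at most $C$ with probability $1-o(1)$ on a random input.

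We work with real arithmetic and natural logarithms.

**Theorem 1.3.** *For all $\beta,\varepsilon>0$ there are $c>0$ and an algorithm with running time $\exp(O(n^{1-c}))$ that certifies $f_\beta(W)\le F(\beta)+\varepsilon$ for $W\sim\mathrm{GOE}(n)$.*

For $\beta\le\beta_*$, the maximum defining $F$ is attained at $q=0$. For $\beta>\beta_*$, it is attained at a unique $q>0$ (Section 2.2), and we put
$$\alpha(\beta)=2q+\beta(1-q)^2,\qquad \mathsf s(\beta)=h(q)-\tfrac{\beta^2}4(1-q)^2 .$$
The energies $\alpha(\beta)$ fill an interval $(\alpha_*,2)$ with $\alpha_*\approx1.274$. Since $\frac1n\log N_\alpha\le f_\beta-\beta\alpha/2$, we obtain the following.

**Corollary 1.4.** *In the same time one can certify $\frac1n\log N_{\alpha(\beta)}\le\mathsf s(\beta)+\varepsilon$ for $\beta>\beta_*$. For $0<\alpha\le\beta_*$, one can certify the true exponent $\log2-\alpha^2/4$ up to $\varepsilon$.*

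The algorithm tests only that $W$ is *quasirandom*. This means that its norm is about $2$, and that its mixed moments with all diagonal matrices match those of the GOE (Definition 3.1). The main work is a deterministic theorem.

**Theorem 1.5.** *Every quasirandom sequence of matrices satisfies $\limsup f_\beta(W_n)\le F(\beta)$ for all $\beta>0$.*

This bound is attained (Remark 7.2).

**Proof sketch.** The Thouless–Anderson–Palmer (TAP) heuristic [TAP77, Ple82] assigns to a state with mean $m$ the free energy
$$\frac\beta{2n}m^\top Wm+\frac1n\sum_ih(m_i^2)+\frac{\beta^2}4\big(1-\|m\|^2/n\big)^2 .$$
Bounding $m^\top Wm$ by $2\|m\|^2$ gives $F$. The difficulty is that a fixed matrix could have exponentially many states, and there is no randomness with which to exclude this.

We use a maximum principle. We define a potential $V(m)$ that enlarges the last two terms by whatever could be gained from splitting the state. Among measures with small covariance, we take one whose entropy and fluctuation energy exceed $V$ by the most. We reveal a few of its coordinates and show that the excess increases, which is a contradiction. Quasirandomness reduces this step to a scalar inequality that tells us which coordinates to reveal (Proposition 4.2).

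**Counting in polynomial time.** A short separate argument improves both of the $\eta^{3/5}$ bounds in [HMX21]. Let $C_d=\frac{2\sqrt{d-1}}{d+2\sqrt{d-1}}$ be Hoffman's bound for random $d$-regular graphs.

**Theorem 1.6.** *Fix $\eta\in(0,\frac12)$ and $d\ge3$. In polynomial time one can certify the bound $\exp(O(\eta\log\frac1\eta)n)$, with an absolute implied constant, on*

1. *$N_{2(1-\eta)}(W)$ for $W\sim\mathrm{GOE}(n)$, and*
2. *the number of independent sets of size at least $(1-\eta)C_dn$ in a random $d$-regular graph.*

The second part proves the conjecture in [HMX21, Section 8.2]. The first has the right order, since $\mathsf s(\beta)\sim\frac\eta4\log\frac1\eta$ when $\alpha(\beta)=2(1-\eta)$ and $\eta\to0$.

**Optimality.** For $\beta\le\beta_*$ our bounds are the true values. For larger $\beta$ we give a reduction.

**Theorem 1.7.** *Fix $\beta>\beta_*$ and $\varepsilon>0$. Suppose that one can certify, in time $\mathsf T(n)$, either $f_\beta\le F(\beta)-\varepsilon$ or $\frac1n\log N_{\alpha(\beta)}\le\mathsf s(\beta)-\varepsilon$. Then there are $\eta>0$ and a randomized algorithm, running in time $\mathsf T(n)+\mathrm{poly}(n)$, that*

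1. *accepts $W\sim\mathrm{GOE}(n)$ with probability $1-o(1)$, and*
2. *rejects every $W$ with $\max_xx^\top Wx\ge(2-\eta)n$, with probability $1-o(1)$ over its own coins.*

### 1.2 Context and related work

**Hardness of certification.** Bandeira, Kunisky and Wein [BKW20] plant a Boolean vector near the top eigenspace of a GOE matrix. They give low-degree evidence that detecting it takes nearly exponential time, and the algorithm of Theorem 1.7 would detect it. Kunisky [Kun23] already observed that this hypothesis forbids certifying the true free energy for $\beta$ slightly below $1$. We locate the threshold and give matching bounds on both sides of it.

**Algorithms for the free energy.** Counting and sampling are now known for all $\beta<1$ [BHL+25, HLMM26, LSS26]. These guarantees concern typical inputs, so they are not certificates. Mixing criteria that can be checked on the input give randomized estimates for $\beta<1/4$ [EKZ22], and slightly beyond [AKV24]. Convex relaxations [Ris16, JKR19] are sound on every input, but their error bounds do not vanish for SK. We know of no earlier optimal certificate beyond such small values of $\beta$.

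**TAP formulas.** Rigorous TAP bounds for Ising spins, such as [CPS18, Bel22], use Gaussian disorder. For deterministic matrices, [BBF26] treats spherical spins, and [MR26] treats Ising spins at spectral width below one.

**Earlier ideas used here.** Lemma 2.2 is correlation rounding [Mon08, BRS11, RT12]. The factorization in Lemma 3.3 is related to Lehner's norm formula [Leh99], and free probability is applied to the TAP Hessian in [JSS24, LSS26]. Section 6 uses the coordinate-by-coordinate Gaussian bound familiar from lattice decoding [Kle00]. Section 7 combines the resampling idea of [BKW20] with a second moment computation on a band, as in the TAP literature.

### 1.3 Table of results

All entries are exponents divided by $n$. In the first four rows we omit an additive $\varepsilon$.

| Quantity | [HMX21] | This paper | Time | Optimality |
|---|---|---|---|---|
| Partition function, $\beta\le\beta_*$ | – | $\log2+\beta^2/4$ | $\exp(n^{1-c})$ | true value |
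| Partition function, $\beta>\beta_*$ | – | $F(\beta)$ | $\exp(n^{1-c})$ | Theorem 1.7 |
| $N_\alpha$, $\alpha\le\beta_*$ | – | $\log2-\alpha^2/4$ | $\exp(n^{1-c})$ | true value |
| $N_{\alpha(\beta)}$, $\beta>\beta_*$ | – | $\mathsf s(\beta)$ | $\exp(n^{1-c})$ | Theorem 1.7 |
| $N_{2(1-\eta)}$ and independent sets | $O(\eta^{3/5}\log\frac1\eta)$ | $O(\eta\log\frac1\eta)$ | polynomial | up to constants, by reduction |

### 1.4 Open directions

**Running time.** Our quasirandomness test is subexponential. Can $F(\beta)+\varepsilon$ be certified in polynomial time?

**Intermediate energies.** For $\beta_*<\alpha<\alpha_*$, Theorem 1.3 gives the exponent $F(\beta_*)-\beta_*\alpha/2$ for $N_\alpha$, and we have no matching hardness result. What is the optimal exponent in this range?

## 2 Preliminaries

For $z\in\mathbb R^n$, write $\mathrm{av}(z)=\frac1n\sum_iz_i$ and $|z|^2=\|z\|^2/n$. Functions act on vectors entrywise. For a symmetric matrix $A$, we write $A_-\succeq0$ for its negative part. GOE entries have variance $1/n$ off the diagonal and $2/n$ on it. We use the semicircle law, convergence of the extreme eigenvalues, and Gaussian concentration freely [AGZ10].

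### 2.1 The entropy function

We have $h'=-K/2$, where
$$K(y)=\frac{\operatorname{artanh}\sqrt y}{\sqrt y}=\sum_{j\ge0}\frac{y^j}{2j+1}=\int_0^1\frac{ds}{1-ys^2}.$$
In particular, $h$ is concave. Put
$$p(y)=2(1-y)K'(y)=\sum_{j\ge0}\frac{2y^j}{(2j+1)(2j+3)} .$$
Comparing coefficients gives the following.

**Fact 2.1.** *On $[0,1)$, the function $p$ increases from $\frac23$ to $1$, and $K-p$ and $K-p/2$ are increasing. Moreover,*
$$(1-y)K+yp=1,\qquad yp\le2(K-1),$$
$$K'\ge\frac1{3(1-y)},\qquad K''\le\frac1{2(1-y)^2},\qquad p'\le\frac2{15(1-y)} .$$

We will need these values, rounded to four places.

| $y$ | 0.4 | 0.5 | 0.53 | 0.54 | 0.7 |
|---|---|---|---|---|---|
| $K(y)$ | 1.1787 | 1.2465 | 1.2699 | 1.2781 | 1.4461 |
| $p(y)$ | 0.7319 | 0.7535 | 0.7607 | 0.7631 | 0.8088 |

The Kearns–Saul inequality [KS98] states that a sign $x$ with mean $\pm\sqrt q$ satisfies $\mathbb E\exp(\lambda(x-\mathbb Ex))\le\exp(\lambda^2/(2K(q)))$ for all real $\lambda$.

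### 2.2 The function $F$

Define the convex *Onsager term* by $\mathrm{On}(0)=0$ and $2\,\mathrm{On}'(v)=\min(\beta^2v,\beta)$. With $v=1-q$, twice the derivative of $\beta q+h(q)+\mathrm{On}(1-q)$ is
$$2\beta-\min(\beta^2v,\beta)-K(q).$$
This is positive if $\beta v\ge1$ and $q>0$, because $K(q)<1/v$. Hence
$$F(\beta)=\max_{0\le q\le1}\{\beta q+h(q)+\mathrm{On}(1-q)\}.\tag{1}$$

On the range $\beta v\le1$ the derivative is strictly concave and tends to $-\infty$. So there is at most one positive maximizer, and it satisfies
$$\beta^2v<\beta<2\beta-\beta^2v=K(q).\tag{2}$$
For $\beta\le1$ and $q>0$, the advantage of $q$ over $0$ increases strictly with $\beta$. The point $0$ is a maximizer for $\beta\le\frac12$ and is not one for $\beta\ge1$. This defines the threshold $\beta_*$.

Numerically, $\beta_*\approx0.7825$, and the maximizer jumps there to $q\approx0.562$. Beyond $\beta_*$ it is continuous in $\beta$, and $\alpha(\beta)\to2$ as $\beta\to\infty$.

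### 2.3 Revealing coordinates

**Lemma 2.2.** *For every distribution on $\{\pm1\}^n$ and integer $L\ge1$, there is a set $S$ with $|S|\le L$ and $\mathbb E\|\mathrm{Cov}(x\mid x_S)\|_F^2\le n^2/L$.*

*Proof.* Suppose the current covariance is $\Sigma$. Revealing $x_i$ lowers its expected trace by at least $\sum_j\Sigma_{ij}^2$, so revealing a uniformly random coordinate lowers it by at least $\|\Sigma\|_F^2/n$. The total decrease over $L$ steps is at most $n$. ∎

## 3 Quasirandom matrices

**Definition 3.1.** A symmetric $n\times n$ matrix $W$ is *$k$-quasirandom* if $\|W\|\le2+1/k$ and
$$\big|\operatorname{tr}(D_1W\cdots D_jW)-\mathbb E_{G\sim\mathrm{GOE}}\operatorname{tr}(D_1G\cdots D_jG)\big|\le n/k\tag{3}$$
for all $j\le k$ and all diagonal $D_1,\dots,D_j$ with entries in $[-1,1]$. A sequence $W_n$, defined for infinitely many $n$, is *quasirandom* if $W_n$ is $k_n$-quasirandom with $k_n\to\infty$.

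**Lemma 3.2.** *For fixed $k$, there is a test running in time $\exp(O(n^{1-1/(4k)}))$ that accepts only $k$-quasirandom matrices, and accepts a GOE matrix with high probability.*

*Proof.* Check the norm. Split $[n]$ into $M=\lfloor n^{1/(4k)}\rfloor$ nearly equal blocks. Enumerate all tuples in which each $D_i$ has entries $\pm1$ on one block and $0$ elsewhere. For each tuple, check that the left side of (3) is at most $n^{2/3}$. Wick's formula gives the expectation in polynomial time.

By multilinearity, passing the test bounds the left side of (3) by $M^kn^{2/3}\le n^{11/12}$ for all tuples. This suffices for large $n$, and we reject for small $n$.

On $\{\|W\|\le3\}$, each trace is $O(\sqrt n)$-Lipschitz in Frobenius norm. After projecting onto that convex set, it is an $O(1)$-Lipschitz function of standard Gaussians, and its mean changes by $o(1)$. A deviation of $n^{2/3}$ therefore has probability $\exp(-\Omega(n^{4/3}))$. Take a union bound. ∎

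For a positive vector $g$, define
$$A_g=\operatorname{diag}(1/g)+\beta^2\mathrm{av}(g)I-\beta W .$$

**Lemma 3.3.** *Let $W_n$ be quasirandom and let $c>0$. The following hold uniformly over $g\in[c,1/c]^n$.*

1. *$\operatorname{tr}(A_g)_-=o(n)$.*
2. *If $\beta^2\mathrm{av}(g^2)\le1-c$, there is a symmetric $Q$ with diagonal $g$ such that*
$$\|Q\|=O(1),\qquad\|A_gQ-I\|_F^2=o(n),\qquad\sum_{i\ne j}Q_{ij}^4=o(n).$$

*Proof.* Let $\mathcal D=\mathbb R^n$ with inner product $\mathrm{av}(ab)$, and let $\mathcal F=\bigoplus_{j\ge1}\mathcal D^{\otimes j}$. Diagonal matrices act on the first tensor factor. Let $\ell$ be the isometry $\xi\mapsto\mathbf1\otimes\xi$. Then $\ell^*g\ell=\mathrm{av}(g)$, and $\ell^*$ vanishes on $\mathcal D$.

The quantity $\langle\mathbf1,D_1(\ell+\ell^*)\cdots D_j(\ell+\ell^*)\mathbf1\rangle$ is the sum of the planar terms in Wick's formula for $\frac1n\mathbb E\operatorname{tr}(D_1G\cdots D_jG)$. The other terms total $O(1/n)$. This is the usual model of asymptotic freeness [AGZ10, Chapter 5]. In it, $A_g$ corresponds to
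$$\mathsf a=g^{-1}+\beta^2\mathrm{av}(g)-\beta(\ell+\ell^*)=(1-\beta g\ell)^*g^{-1}(1-\beta g\ell)\succeq0 .$$
By (3) and polynomial approximation, for each continuous $\phi$,
$$\tfrac1n\operatorname{tr}(D\phi(A_g))=\langle\mathbf1,D\phi(\mathsf a)\mathbf1\rangle+o(1)\tag{4}$$
uniformly over bounded diagonal $D$. This proves the first part.

In the second part, $\|\beta g\ell\|^2\le1-c$, so $\mathsf a\succeq c'>0$. Expanding the two geometric series gives $\langle\mathbf1,D\mathsf a^{-1}\mathbf1\rangle=\mathrm{av}(Dg)$. Let $Q_0=\phi(A_g)$, where $\phi(s)=1/\max(s,c')$. Then (4) gives $\|A_gQ_0-I\|_F^2=o(n)$. Since $D$ is arbitrary, it also gives $\sum_i|(Q_0)_{ii}-g_i|=o(n)$.

Put $M=Q_0-\operatorname{diag}(g)$. For independent random diagonal sign matrices $S,S'$,
$$\sum_{i,j}M_{ij}^4=\mathbb E_{S,S'}\operatorname{tr}\big((SMS'M)^2\big).$$
By (3) and polynomial approximation, this is within $o(n)$ of its expectation under the GOE.

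Under the GOE, each off-diagonal entry of $M$ is centered, by sign symmetry, and is an $O(n^{-1/2})$-Lipschitz function of standard Gaussians. These entries contribute $O(1)$ in total. The diagonal contributes $o(n)$, because the GOE is itself quasirandom with high probability. Now obtain $Q$ by resetting the diagonal of $Q_0$ to $g$. ∎

## 4 A potential for the magnetization

Fix $\beta>0$ and a small $\delta\in(0,1)$. Let $\rho$ be a law on $[0,1]$. In this section, $\mathbb E$ averages over $a\sim\rho$. For a function $w$ with $0\le w(a)\le1-a$, put
$$\mathcal E(\rho,w)=\mathbb Eh(a+w)+\mathrm{On}\big(1-\mathbb E(a+w)\big)+\beta\,\mathbb E[\sqrt w]\sqrt{\mathbb Ew+\delta^2}.$$
For $m\in[-1,1]^n$, let $\rho_m$ be the empirical law of the $m_i^2$. Our potential is
$$V(m)=\max_w\mathcal E(\rho_m,w).$$
Think of $w$ as the variance of a further displacement of $m$. The last term of $\mathcal E$ bounds the energy that this displacement can gain.

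### 4.1 Optimal parameters

Let $\Theta=[-\beta,\beta]\times[\beta\delta,2\beta]$. For $\theta=(\kappa,\sigma)\in\Theta$, define
$$\psi_\theta(a)=\max_{0\le w\le1-a}\Big\{h(a+w)+\frac\kappa2(a+w)+\sigma\sqrt w\Big\}.$$
For $a<1$ the maximizer $w=w_\theta(a)$ is unique and interior. We use the following notation, in which the equality involving $\gamma$ is the first-order condition:
$$y=a+w,\qquad u=1-a,\qquad v=1-y,\qquad\xi=w/u,$$
$$\gamma=K(y)-\kappa=\frac\sigma{\sqrt w},\qquad g=\frac1\gamma .$$
Written without an argument, $K$ and $p$ mean $K(y)$ and $p(y)$. Note that $\gamma v+yp=1-\kappa v$. For $d\ge0$, put
$$\chi=\frac{v+gwp}{\gamma v+yp}\le g,\qquad\chi_d=\frac\chi{1+d\chi}.$$
At $a=1$, set $w=g=\chi=0$.

**Lemma 4.1.** *The functions $y$ and $\gamma$ increase with $a$. We have $\psi_\theta'=-\gamma/2$, so $\psi_\theta$ is concave, and $\frac{d^2}{dm^2}\psi_\theta(m^2)=-1/\chi$. Uniformly over $\Theta$, both $g$ and $\gamma u$ tend to $0$ as $a\to1$, and $w_\theta$ has bounded first and second derivatives.*

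*Proof.* From $a=y-\sigma^2g^2$ we get $da/dy=1+2\sigma^2g^3K'=1+gwp/v$. Together with the envelope theorem, this gives the monotonicity and the derivative formulas. Next, $g\le\sqrt u/\sigma$ and $\gamma u\le(K+\beta)v+\sigma\sqrt u$.

Finally, $|d^2a/dy^2|=O(g^3/v^2)$ and $da/dy=\Omega(g^3/v)$. So $|d^2y/da^2|=O(v\gamma^6)=O(1)$. ∎

Call $\theta$ *optimal for $\rho$* if $w_\theta$ maximizes $\mathcal E(\rho,\cdot)$ among continuous $w$, and
$$\sigma^2=\beta^2(\mathbb Ew+\delta^2),\qquad\kappa=R-r,\qquad\text{where}\quad R=\beta^2\mathbb Eg,\quad r=\min(\beta^2\mathbb Ev,\beta).\tag{5}$$
In that case $\beta^2\mathbb Eg^2<1$, and so $R<\beta$.

If $\rho$ has finite support, the first-order conditions for maximizing $\mathcal E$ are exactly $w=w_\theta$ and (5). So an optimal $\theta$ exists. By continuity, optimality is preserved under joint limits of $\theta$ and $\rho$.

### 4.2 Which coordinates to reveal

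Define $e_\theta(a)$ for $a<1$ by
$$2\big(\psi_\theta(1)-\psi_\theta(a)+h(a)\big)=u\big(\kappa-e_\theta(a)\big).\tag{6}$$
The left side will measure the direct cost of revealing a coordinate with $m_i^2=a$. The response of the other coordinates will cost $\beta^2\mathbb E\chi_d$ per unit of variance, and the potential will release $R$. The next proposition says that some coordinate pays for itself, for all optimal parameters at once.

**Proposition 4.2.** *Suppose that $\rho$ is not the point mass at $1$. There is $a_*<1$ in its support such that, for every optimal $\theta$, the number $d=(\kappa-e_\theta(a_*))_+$ satisfies*
$$d+\beta^2\mathbb E\chi_d\le R+(\beta^2+2\beta)\delta .$$

The proof uses three pointwise inequalities and a uniqueness statement. Put
$$\Delta=K(y)-K(a),\qquad\tau=\frac2w\int_a^y\big(K(y)-K(s)\big)\,ds,\qquad\bar p=\frac1w\int_a^yp(s)\,ds .$$
Integration by parts gives $2\Delta/\xi=\tau+\bar p$. From (6) and Lemma 4.1,
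$$e_\theta=\xi(\gamma+\tau/2)\ge\frac{\sigma^2}{\gamma u},\qquad u\,e_\theta'=e_\theta-\Delta=\xi(\gamma-\bar p/2).\tag{7}$$

In the next three lemmas, $e\le\kappa$ and $d=\kappa-e$. The quantity $\chi_d-eg^2$ is nonincreasing in $e$, since its derivative is $\chi_d^2-g^2$. We may therefore decrease $e$ in each proof. The identity $(\chi_d-v)(1+d\chi)=gwp+ev\chi$ shows that
$$\chi_d\le v+eg^2\quad\Longleftrightarrow\quad\frac{\gamma wp}e\le1+\chi(d-\gamma^2v).\tag{8}$$

**Lemma 4.3.** *If $\kappa\ge\frac12$ and $e\ge e_\theta(a)$, then $\chi_d\le v+eg^2$ at $a$.*

*Proof.* Take $e=e_\theta(a)=\xi\gamma(1+\lambda)$, where $\lambda=\tau/(2\gamma)$. Then $\gamma wp/e=up/(1+\lambda)\le1$, so (8) holds if $d\ge\gamma^2v$. Otherwise we may replace $\chi$ by $g$, and it suffices to prove
$$\frac{up}{1+\lambda}\le yp+\kappa v+\Big(\frac\kappa\gamma-\xi(1+\lambda)\Big)_+.\tag{9}$$
We prove (9) for all $0\le a<y<1$ and $\frac12\le\kappa<K(y)$.

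For fixed $a$ and $y$, increasing $\kappa$ decreases the left side and increases the right side. So take $\kappa=\frac12$.

Now fix $y$ and decrease $a$. Both $\xi$ and $\tau$ increase, so the right side does not increase. The left side does not decrease, because
$$u\frac{d\tau}{du}=\frac{2\Delta-\tau}\xi\le\tau+\bar p\le\tau+2\gamma .$$
So take $a=0$. Then (9) reads $P_0\le P_1+P_2$, where
$$P_0=v\big(p-\tfrac12\big),\qquad P_1=\frac{p\lambda}{1+\lambda},\qquad P_2=\Big(\frac1{2K-1}-y(1+\lambda)\Big)_+,$$
$$\lambda=\frac{-y^{-1}\log(1-y)-K}{K-1/2}.$$
The $j$th coefficients of the numerator and denominator of $\lambda$ have ratio $j/(j+1)$, so $\lambda$ increases with $y$. Hence $P_1$ is increasing and $P_2$ is nonincreasing. By Fact 2.1, $P_0$ is decreasing. Direct evaluation gives the following bounds.

| $y$ | 0 | 0.4 | 0.5 | 0.53 |
|---|---|---|---|---|
| $P_0\le$ | 0.167 | 0.140 | 0.127 | 0.123 |
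| $P_1\ge$ | 0 | 0.092 | 0.118 | 0.127 |
| $P_2\ge$ | 1 | 0.278 | 0.076 | 0.012 |

On each of the three intervals, $P_0-P_1$ at the left endpoint is less than $P_2$ at the right endpoint. For $y\ge0.53$ we have $P_0\le P_1$. ∎

**Lemma 4.4.** *Suppose that $\kappa\le1$, that $\gamma<p/2$ at $a$, and that $e\ge e_\theta(a_*)$ for some $a_*\ge a$. Then $\chi_d\le v+eg^2$ at $a$.*

*Proof.* Stars denote values at $a_*$. As functions of $y$, we have $(v\gamma)'=p/2-\gamma$ and $(vp)'<0$. So $v\max(\gamma,p/2)$ is nonincreasing, which gives $\gamma_*v_*\le pv/2$. Also $\gamma_*w_*=\sigma^2/\gamma_*\le\gamma w\le pw/2$. Thus $\gamma_*u_*\le pu/2$, and by (7) we may take
$$e=\frac{2\sigma^2}{pu}\le\gamma\xi\le\gamma y .$$
Then $d-\gamma^2v\ge K-2\gamma>0$. Since $\gamma\ge K-1\ge yp/2$, we also have $\gamma\chi\ge v/(v+2)$. Using $K\ge1+y/3$ and $\gamma\ge y/3$, we get
$$\gamma\big(1+\chi(d-\gamma^2v)\big)\ge\frac{vK+(2-v)\gamma}{2+v}\ge\frac13 .$$
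On the other hand, $K-1<p/2$ forces $y<0.7$ and $p<0.81$. So $\gamma\cdot\gamma wp/e=p^2u/2<\frac13$, and (8) holds. ∎

**Lemma 4.5.** *If $\kappa\le\frac12$ and $e\ge e_\theta(a)$, then $u\le g$ and $\chi_d\le u+(e-\tau)g^2$ at $a$.*

*Proof.* Take $e=e_\theta(a)$. Put $b=\kappa-\Delta=K(a)-\gamma$ and $c=K(a)-\bar p/2$. By (7) and Fact 2.1,
$$e-\Delta=\xi(c-b),\qquad c-b\ge K-\tfrac12-\tfrac p2\ge\tfrac16 .$$
The condition $e\le\kappa$ says that $b\ge b_0:=\xi c/(1+\xi)$. Since $b\le\frac12$,
$$1-\gamma u=a\,p(a)+ub\ge b+a/6>0 .$$
This proves $u\le g$. From the definition of $\chi$,
$$\frac1u-\frac1{\chi_d}=e-\Delta+\frac au\Big(p(a)-\frac{p\gamma}{\gamma+\xi(p-\gamma)}\Big)\le e-\Delta+\frac{a\xi p\,(p-\gamma)_+}{u\gamma}.$$
Multiplying by $\gamma^2u\chi_d\le\gamma u$ gives
$$\gamma^2(\chi_d-u)\le\gamma u(e-\Delta)+a\xi p\,(p-\gamma)_+ .$$
It therefore suffices to show that
$$(b+a/6)(c-b)\ge\frac{\tau-\Delta}\xi+ap\,(p-\gamma)_+.\tag{10}$$

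*The range of $\xi$.* Integrating the bounds on $K'$ and $p'$ gives
$$c\ge c_0(\xi):=\frac23-\frac1{15}\Big(1+\frac{1-\xi}\xi\log(1-\xi)\Big).$$
Also $\Delta=\int_0^\xi\frac{p(a+us)}{2(1-s)}\,ds\ge K(\xi)-1$. Since $b_0+\Delta\le\frac12$,
$$\frac{\xi c_0(\xi)}{1+\xi}+K(\xi)-1\le\frac12 .$$
The left side is increasing, because $0\le-c_0'\le\frac1{15(1-\xi)}\le K'(\xi)$. It exceeds $0.503$ at $\xi=0.54$. Hence $\xi\le0.54$ and $c\ge c_0(0.54)>0.644$.

Next, $b\le\frac12-\frac\xi3\le\frac c{1+\xi}=c-b_0$. Therefore
$$b(c-b)\ge b_0(c-b_0)=\frac{\xi c^2}{(1+\xi)^2}\ge0.174\,\xi .$$
The error formula for the trapezoid rule and the bound on $K''$ give
$$\tau-\Delta=\frac1w\int_a^y(s-a)(y-s)K''(s)\,ds\le K\Big(\frac{\xi^2}{(2-\xi)^2}\Big)-1\le0.171\,\xi^2 .$$
The last inequality need only be checked at $\xi=0.54$, since the ratio to $\xi^2$ is increasing.

*Three cases.*

- If $\gamma\ge p$, the last two displays give (10).
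- Suppose $\gamma<p$ and $y\ge0.4$. Since $p-\gamma\le p-K+\frac12$, we have $y<0.53$ and $p(p-\gamma)<0.77\cdot0.054<0.05$. Meanwhile $(c-b)/6>0.31/6>0.05$. So (10) follows again.
- Suppose $\gamma<p$ and $y<0.4$. Then $b>1-p>\frac16$, so $b(c-b)\ge\frac16(c-\frac16)>0.079$. Also $p(p-\gamma)\le\frac16$, and $(1-a)(1-\xi)=v>0.6$ gives $a+\xi<0.46$. The right side of (10) is thus below $0.171\cdot0.46<0.079$. ∎

**Lemma 4.6.** *Suppose that the support of $\rho$ does not accumulate at $1$. If $\theta_1,\theta_2$ are optimal with $\kappa_1>0$ and $\kappa_2>1$, then $\theta_1=\theta_2$.*

*Proof.* The last term of $\mathcal E$ is concave in $w$, since it is a multiple of the geometric mean of the concave functions $(\mathbb E\sqrt w)^2$ and $\mathbb Ew+\delta^2$. At an optimal $w_\theta$ its gradient is $(\gamma+R)/2=(K+r)/2$.

Put $z=y_2-y_1$. Monotonicity of this gradient, the bound $|r_2-r_1|\le\beta^2|\mathbb Ez|$, and Cauchy–Schwarz give
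$$\mathbb E\big[(K(y_2)-K(y_1))z\big]\le\beta^2(\mathbb Ez)^2\le\beta^2\,\mathbb E[g_1g_2]\,\mathbb E[\gamma_1\gamma_2z^2]\le\mathbb E[\gamma_1\gamma_2z^2].$$
Wherever $z\ne0$, Chebyshev's integral inequality gives
$$\frac{K(y_2)-K(y_1)}z=\int_0^1\frac{s^2\,ds}{(1-y_1s^2)(1-y_2s^2)}\ge K(y_1)\frac{K(y_2)-1}{y_2}>\gamma_1\gamma_2 .$$
So $z=0$ almost surely, and (5) gives $\theta_1=\theta_2$. ∎

*Proof of Proposition 4.2.* The claim is immediate when $d=0$, because $\chi\le g$. Suppose the support accumulates at $1$. By (7) and Lemma 4.1, $e_\theta(a)\to\infty$ uniformly as $a\to1$. So a support point near $1$ gives $d=0$ for all $\theta$.

Otherwise, $S=\operatorname{supp}\rho\setminus\{1\}$ is compact. If some optimal $\theta$ has $\kappa>1$, let $a_*$ maximize $e_\theta$ on $S$. By Lemma 4.6, every other optimal parameter then has $\kappa\le0$, and hence $d=0$. If there is no such $\theta$, let $a_*=\max S$.

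Fix an optimal $\theta$ with $d>0$, and put $e=e_\theta(a_*)=\kappa-d$. Then $\kappa>0$, so $r<R<\beta$ and $r=\beta^2\mathbb Ev$. Once the inequality $\gamma\ge p/2$ holds, it persists as $a$ increases. By (7), $e_\theta$ is nondecreasing from that point on.

*Case $\kappa\ge\frac12$.* Each $a\in S$ is covered by Lemma 4.3 or Lemma 4.4. Hence $\beta^2\mathbb E\chi_d\le r+e=R-d$.

*Case $\kappa<\frac12$.* Now $\gamma\ge p/2$ everywhere, so Lemma 4.5 applies on all of $S$. With $\bar w=\mathbb Ew$, it gives
$$\beta^2\mathbb E\chi_d\le R-d+\mathcal R,\qquad\mathcal R=\beta^2\bar w-\frac{\mathbb E[w\tau]}{\bar w+\delta^2}.$$
It also gives $\beta\mathbb Eu\le\beta\mathbb Eg\le1$, so $\mathrm{On}$ is quadratic on $[0,\mathbb Eu]$. We now compare $w$ with $0$. Using $\int_a^yK=\sigma\sqrt w+\kappa w-w\tau/2$ and (5), we get
$$0\le4\big(\mathcal E(\rho,w)-\mathcal E(\rho,0)\big)=\mathbb E[w\tau]+2R\delta^2-\beta^2\bar w^2 .$$
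Therefore
$$\mathcal R\le\min\big\{\beta^2\bar w,\ (\beta^2+2\beta)\delta^2/\bar w\big\}\le(\beta^2+2\beta)\delta .\qquad∎$$

## 5 Free energy certification

Fix a quasirandom sequence and keep $\beta,\delta,V$ from Section 4. Put $c_\beta=2\beta^2+2\beta$ and $\varepsilon_0=(c_\beta+3)\delta$.

### 5.1 Pure measures

By Lemma 3.3 and a diagonal argument, there is $\ell_n\to\infty$ with $\ell_n=o(n)$ and the following property. For each $c>0$, we have $\|(A_g)_-\|_F^2=o(\ell_n)$ uniformly over $g\in[c,1/c]^n$.

Let $\mu$ be a distribution on $\{\pm1\}^n$ with mean $m$, covariance $\Sigma$ and entropy $H(\mu)$. Call $\mu$ *pure* if $\|\Sigma\|_F^2\le n^2/\ell_n$. A pure measure satisfies
$$\|\Sigma\|=o(n),\qquad\langle(A_g)_-,\Sigma\rangle=o(n).\tag{11}$$
To *purify* a measure, apply Lemma 2.2 with $L=\lceil\sqrt{n\ell_n}\rceil$ and condition on the revealed coordinates. This loses $o(n)$ entropy, and the result is pure with probability $1-o(1)$.

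Define the *excess*
$$\Gamma(\mu)=\frac1n\Big(H(\mu)+\frac\beta2\langle W,\Sigma\rangle-\varepsilon_0\operatorname{tr}\Sigma\Big)-V(m).$$

**Proposition 5.1.** $\limsup_n\max_{\mu\text{ pure}}\Gamma(\mu)\le0$.

*Proof of Theorem 1.5.* By concavity of $h$, Cauchy–Schwarz and (1),
$$V(m)+\beta|m|^2\le F(\beta)+\beta\delta .$$
Purify the Gibbs measure to obtain $\mu'$, with mean $m'$ and covariance $\Sigma'$. Since $\|W\|\le2+o(1)$,
$$f_\beta(W)\le\frac1n\mathbb E\Big[H(\mu')+\frac\beta2\langle W,\Sigma'\rangle+\frac\beta2m'^\top Wm'\Big]+o(1)\le F(\beta)+\beta\delta+\varepsilon_0+o(1).$$
Let $\delta\to0$. ∎

*Proof of Theorem 1.3.* There is a $k$ such that every $k$-quasirandom matrix of order at least $k$ has $f_\beta\le F(\beta)+\varepsilon$. Otherwise the counterexamples would form a sequence contradicting Theorem 1.5. Run the test of Lemma 3.2 with this $k$. Output $F(\beta)+\varepsilon$ if it accepts and $n\ge k$, and output $+\infty$ otherwise. ∎

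### 5.2 Perturbing an extremal measure

Suppose Proposition 5.1 is false. Let $\mu=\mu_n$ maximize $\Gamma$ among pure measures. Pass to a subsequence on which $\Gamma(\mu)$ has a positive limit and $\rho_m\to\rho$. The law $\rho$ is not the point mass at $1$, since otherwise $H(\mu)$ and $\operatorname{tr}\Sigma$ would be $o(n)$, while $V\ge0$.

Take $a_*$ from Proposition 4.2. Choose a neighborhood of $a_*$, bounded away from $1$, on which every $e_\theta$ varies by at most $\delta$. Let $B$ be the set of $i$ with $m_i^2$ in this neighborhood. Then $|B|=\Omega(n)$.

Fix a small $t>0$. Draw $x\sim\mu$, and independently put each element of $B$ in a set $T$ with probability $t$. Reveal $T$ and $x_T$, and then purify. Call the resulting measure $\mu'$ and its mean $m'=m+z$. Define
$$Y=V(m')-V(m)+\frac\beta{2n}z^\top Wz+\frac1n\sum_{i\in T}h(m_i^2).$$
The entropy chain rule and the identity $\Sigma=\mathbb E\Sigma'+\mathbb Ezz^\top$ give
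$$\Gamma(\mu)\le\mathbb E\Gamma(\mu')+\mathbb EY-\varepsilon_0\mathbb E|z|^2+o(1).$$
By maximality, $\mathbb E\Gamma(\mu')\le\Gamma(\mu)+o(1)$. Also $z_i=x_i-m_i$ on $T$. Hence
$$\varepsilon_0\mathbb E|z|^2\le\mathbb EY+o(1),\qquad\mathbb E|z|^2=\Omega(t).\tag{12}$$
We will contradict (12) by bounding $Y$.

Below, constants never depend on $n$ or $t$. The letter $X$ denotes any *negligible* random variable, meaning that $X\ge0$ and $\limsup_n\mathbb EX=o(t)$ as $t\to0$.

Linear statistics of $z$ are negligible. Precisely, let $\varphi$ be continuous on $\Theta\times(-1,1)$, with $(1-s^2)\sup_\theta|\varphi(\theta,s)|\to0$ as $|s|\to1$. For $S=T$ or $S=[n]$,
$$\mathbb E\sup_\theta\Big|\frac1n\sum_{i\in S}\varphi(\theta,m_i)z_i\Big|=o(1).\tag{13}$$
Terms with $m_i=\pm1$ are read as zero. To see (13), note that $\mathbb E|z_i|\le1-m_i^2$, which controls the terms with $|m_i|$ near $1$. For the others, use a finite net of $\Theta$, the bound $\mathbb E[zz^\top\mid T]\preceq\Sigma$, and (11).

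The first lemma handles displacements of any size.

**Lemma 5.2.** *With probability $1-o(1)$, we have $V(m')+\frac\beta{2n}z^\top Wz\le V(m)+o(1)$.*

*Proof.* By (11), for each positive continuous function $g$ on $[0,1]$, evaluated at the $m_i^2$,
$$\frac\beta nz^\top Wz\le\mathrm{av}(z^2/g)+\beta^2\mathrm{av}(g)|z|^2+o(1)$$
in probability. Suppose the lemma fails. Along a subsequence, choose outcomes that violate it by a constant, and on which this inequality and the convergence in (13) hold for countable dense sets of test functions.

Let $w'$ attain $V(m')$. Pass to a limit $(M,Z,U)$ of the empirical laws of $(m_i,z_i,w'(m_i'^2))$. Then $\mathbb E[Z\mid M]=0$. Put $a=M^2$, $w_1=\mathbb E[Z^2\mid a]$ and $w_2=\mathbb E[U\mid a]$. We have
$$\mathbb E[(M+Z)^2+U\mid a]=a+w_1+w_2\le1 .$$
Optimizing over $g$ gives
$$\limsup\frac\beta{2n}z^\top Wz\le\beta\,\mathbb E[\sqrt{w_1}]\sqrt{\mathbb Ew_1}.$$
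Jensen's inequality gives $\mathbb E\sqrt U\le\mathbb E\sqrt{w_2}$ and $\mathbb Eh((M+Z)^2+U)\le\mathbb Eh(a+w_1+w_2)$. By Cauchy–Schwarz and Minkowski's inequality,
$$\mathbb E[\sqrt{w_1}]\sqrt{\mathbb Ew_1}+\mathbb E[\sqrt{w_2}]\sqrt{\mathbb Ew_2+\delta^2}\le\mathbb E[\sqrt{w_1+w_2}]\sqrt{\mathbb E(w_1+w_2)+\delta^2}.$$
So the left side of the claimed inequality has upper limit at most $\mathcal E(\rho,w_1+w_2)$. Approximating $w_1+w_2$ by continuous functions shows that this is at most $\liminf V(m)$, a contradiction. ∎

For small displacements we need a sharper estimate. It separates out the linear response $\zeta$ to the revealed coordinates.

**Lemma 5.3.** *Fix $c>0$. Let $\varphi,\hat g\in[c,1/c]^n$ be deterministic, with $\beta^2\mathrm{av}(\varphi^2)\le1-c$. Put $\tilde r=\beta^2\mathrm{av}(\varphi)$ and $\hat R=\beta^2\mathrm{av}(\hat g)$. There is a random vector $\zeta$ that vanishes on $T$, with $\|\zeta\|_\infty\le t^{1/4}$ and $|\zeta|\le C|z|$, such that*
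$$\beta z^\top Wz\le\tilde r\sum_{i\in T}z_i^2+\sum_{i\notin T}\Big[\Big(\frac1{\varphi_i}+\tilde r\Big)(2z_i\zeta_i-\zeta_i^2)+\Big(\frac1{\hat g_i}+\hat R\Big)(z_i-\zeta_i)^2\Big]+\delta\|z\|^2+nX .$$

*Proof.* Take $Q=\operatorname{diag}(\varphi)+Q^\circ$ from Lemma 3.3, applied to $\varphi$. Let $z_T$ be $z$ with its entries outside $T$ set to zero, and let $f=z_T/\varphi$. Given $x$, the entries of $f$ are independent, bounded, and nonzero with probability at most $t$. So for any deterministic matrix $M$,
$$\mathbb E\|Mf\|^2\le C\big(t\|M\|_F^2+t^2n\|M\|^2\big).\tag{14}$$

Let $\zeta_i=(Q^\circ f)_i$ if $i\notin T$ and this entry has absolute value at most $t^{1/4}$. Let $\zeta_i=0$ otherwise. We claim that $|Q^\circ f-\zeta|^2$ is negligible.

The entry $(Q^\circ f)_i$ is independent of the event $i\in T$. So, by (14), the entries in $T$ contribute $O(t^2)$. For the large entries, write $Q^\circ f=\mathbb E[Q^\circ f\mid x]+\omega$. The first vector has squared norm $O(t^2n)$, and
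$$\sum_i\mathbb E\omega_i^4\le Ct^2n+Ct\sum_{i,j}(Q^\circ_{ij})^4=O(t^2n)+o(n).$$
The entries exceeding $t^{1/4}$ therefore contribute $O(t^{3/2})+o(1)$. This proves the claim.

Put $\hat z=z_T+\zeta$, so that $|\hat z-Qf|^2$ is negligible. By (14), so is $|A_\varphi\hat z-f|^2$. In other words,
$$\beta W\hat z=\tilde rz_T+(1/\varphi+\tilde r)\zeta+\mathsf r,\qquad|\mathsf r|^2\text{ negligible}.$$
Now expand
$$z^\top Wz=\langle W\hat z,2z-\hat z\rangle+(z-\hat z)^\top W(z-\hat z).$$
The first term gives the sums involving $\tilde r$, with error at most $C\|\mathsf r\|\|z\|\le\delta\|z\|^2+nX$.

The second term gives the sum involving $\hat R$, with error at most $\|N(z-\hat z)\|^2$, where $N=((A_{\hat g})_-)^{1/2}$. By (11), $|Nz|^2$ is negligible. By (14) and Lemma 3.3, so is $|NQf|^2$. Hence this error is also of the form $nX$. ∎

**Lemma 5.4.** *There is $\eta>0$ such that, for all small $t$, we have $2Y\le\varepsilon_0|z|^2+X$ on the event $|z|\le\eta$.*

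*Proof.* **Linearizing $V$.** Let $\theta'$ be optimal for $\rho_{m'}$, with associated value $R'$. Put $\phi(s)=\psi_{\theta'}(s^2)$. We use $w=w_{\theta'}$ as a competitor in the definition of $V(m)$.

By Lemma 4.1 and (13), passing from $m'$ to $m$ changes $\mathrm{av}(w)$ by at most $C|z|^2+X$. It changes $\mathrm{av}(\sqrt w)$ by at most $C|z|^{1/2}$. Expand $\mathcal E$ around $m'$, using the convexity of $\mathrm{On}$. By (5), the first-order term is the change in the average of $\psi_{\theta'}(a)-R'a/2$. Using (13) again,
$$2\big(V(m')-V(m)\big)\le2\,\mathrm{av}\big(\phi(m')-\phi(m)\big)-R'|z|^2+C|z|^{5/2}+X.\tag{15}$$

**Choosing parameters.** Fix $\theta$ optimal for $\rho$, with its associated $g,\chi,R$. We first treat outcomes for which $\theta'$ is near $\theta$.

Choose $\varepsilon_1\in(0,\delta]$ with $\beta^2(\mathbb E_\rho g^2+\varepsilon_1^2)<1$. Choose $a_1<1$, not an atom of $\rho$, such that $g\le\varepsilon_1$ on $[a_1,1]$ for all parameters in $\Theta$. Let $\hat g,\hat\chi$ equal $g,\chi$ on $[0,a_1]$, and let both equal $\varepsilon_1$ on $(a_1,1]$.

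Take $d$ from Proposition 4.2, and increase it if necessary until
$$d+\beta^2\,\mathbb E_\rho\frac{\hat\chi}{1+d\hat\chi}=R+c_\beta\delta .$$
Apply Lemma 5.3 to $\hat g$ and $\varphi=\hat\chi/(1+d\hat\chi)$, evaluated at the $m_i^2$. Up to $o(1)$, we have
$$d+\tilde r-R=c_\beta\delta,\qquad\hat R-R\le c_\beta\delta.\tag{16}$$

In the rest of the proof, $\varepsilon_2$ is a constant that can be made arbitrarily small by shrinking $t$, $\eta$ and the neighborhood of $\theta$. In particular, $|R'-R|\le\varepsilon_2$ for large $n$.

**Unrevealed coordinates.** Concavity of $\psi_{\theta'}$ gives
$$\phi(s')\le\phi(s)+\phi'(s)(s'-s)-\tfrac12\gamma_{\theta'}(s^2)(s'-s)^2 .$$
Take $s'=m_i'$. If $m_i^2\le a_1$, take $s=m_i+\zeta_i$ and Taylor expand in $\zeta_i$. If $m_i^2>a_1$, take $s=m_i$. In both cases,
$$2\big(\phi(m_i')-\phi(m_i)-\phi'(m_i)z_i\big)\le-\frac{2z_i\zeta_i-\zeta_i^2}{\hat\chi_i}-\frac{(z_i-\zeta_i)^2}{\hat g_i}+\varepsilon_2(z_i^2+\zeta_i^2).\tag{17}$$
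By Lemma 4.1 and (13), the terms $\phi'(m_i)z_i$ make a negligible contribution.

**Revealed coordinates.** For $i\in T$, identity (6) and the choices of $B$ and $d$ give
$$2\big(\phi(m_i')-\phi(m_i)+h(m_i^2)\big)\le(d+\delta+\varepsilon_2)(1-m_i^2).\tag{18}$$
Here $1-m_i^2=z_i^2+2m_iz_i$, and the linear part is again negligible.

**Summing.** Combine (15), (17), (18) and Lemma 5.3, and use (16). A revealed coordinate contributes at most $(c_\beta+1)\delta z_i^2$. An unrevealed coordinate contributes
$$(d+\tilde r-R)(2z_i\zeta_i-\zeta_i^2)+(\hat R-R)(z_i-\zeta_i)^2\le c_\beta\delta z_i^2 .$$
Lemma 5.3 adds $\delta|z|^2$. The remaining errors are at most $(C\varepsilon_2+C\eta^{1/2})|z|^2+X$, which we make at most $\delta|z|^2+X$. Thus $2Y\le(c_\beta+3)\delta|z|^2+X$ whenever $\theta'$ lies in a small enough neighborhood of $\theta$.

The optimal parameters for $\rho$ form a compact set, so finitely many such neighborhoods cover it. Since optimality is preserved under limits, $\theta'$ lies in one of them when $\eta$ is small and $n$ is large. A finite sum of negligible variables is negligible. ∎

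*Proof of Proposition 5.1.* On the event $|z|>\eta$, Lemma 5.2 gives $Y\le2t+o(1)$, except with probability $o(1)$. For small $t$ this is at most $\frac{\varepsilon_0}2|z|^2$. Since $Y$ is bounded, Lemma 5.4 now yields
$$\mathbb EY\le\tfrac{\varepsilon_0}2\mathbb E|z|^2+\mathbb EX .$$
This contradicts (12) when $t$ is small and $n\to\infty$. ∎

## 6 Count certification in polynomial time

The argument of [HMX21] uses only eigenvalues. We also use the diagonal of the resolvent.

**Lemma 6.1.** *Let $L\succ0$ and $b>0$. On either $\{0,1\}^n$ or $\{\pm1\}^n$,*
$$\#\{x:x^\top Lx\le s\}\le\exp(bs)\prod_{i=1}^n\Big(1+\exp\Big(-\frac b{4(L^{-1})_{ii}}\Big)\Big).$$

*Proof.* Completing squares gives
$$x^\top Lx=\sum_iD_i\big(x_i-c_i(x_1,\dots,x_{i-1})\big)^2 .$$
Here $1/D_i$ is the variance of the $i$th coordinate of $\mathcal N(0,L^{-1})$ given the earlier ones, so $1/D_i\le(L^{-1})_{ii}$.

Sum $\exp(-bx^\top Lx)$ over $x_n,\dots,x_1$ in turn. At each step, one of the two values of $x_i$ is at distance at least $\frac12$ from $c_i$. So that step contributes a factor of at most $1+\exp(-bD_i/4)$. ∎

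*Proof of Theorem 1.6.* For SK, take $L=2(1+\eta)I-W$. Every assignment being counted has $x^\top Lx\le4\eta n$.

For a $d$-regular graph with adjacency matrix $A$, put $\lambda=2\sqrt{d-1}$ and
$$L=(1+\eta)\lambda I+A-\frac{d+\lambda}n\mathbf1\mathbf1^\top .$$
The indicator $x$ of an independent set of size $sn$ satisfies $x^\top Lx=sn\lambda(1+\eta-s/C_d)$. If $L\succ0$, then $s\le2C_d$. So $s\ge(1-\eta)C_d$ implies $x^\top Lx\le4\eta\lambda C_dn\le16\eta n$.

In both cases the algorithm checks that $L\succ0$. If so, it outputs the bound of Lemma 6.1 at level $16\eta n$, with $b=8\log\frac1\eta$. Otherwise it outputs $2^n$.

With high probability, the spectrum of $L$ is bounded below by a positive constant. For graphs this follows from Friedman's theorem [Fri08], which bounds all nontrivial eigenvalues by $\lambda+o(1)$ in absolute value.

Approximate the inverse by polynomials. All but $o(n)$ diagonal entries of $L^{-1}$ are then within $o(1)$ of a resolvent integral for the semicircle law or the Kesten–McKay law [McK81]. These integrals are at most their values at the spectral edge, which are $1$ and $\sqrt{d-1}/(d-2)$ respectively. Both are less than $2$. The output is therefore at most
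$$\exp\big(128\,\eta\log\tfrac1\eta\cdot n\big)(1+\eta)^n2^{o(n)} .\qquad∎$$

## 7 Hardness evidence

We first show that a single assignment near the top eigenspace produces many good assignments, once the rest of the matrix is resampled.

**Lemma 7.1.** *Let $q\in(0,1)$ and $v=1-q$, and let $b>0$ satisfy $b^2v<K(q)$. Let $x_*\in\{\pm1\}^n$, and let $P$ be an orthogonal projection of rank at most $\delta n$ with $\|P^\perp x_*\|^2\le\delta n$. For $G\sim\mathrm{GOE}(n)$, put $W''=2P+P^\perp GP^\perp$. With high probability, uniformly in $x_*$ and $P$,*
$$\frac1n\log N_{2q+bv^2-O(\sqrt\delta)}(W'')\ge h(q)-\frac{b^2v^2}4-o(1).$$

*Proof.* Change $q$ by $O(1/n)$ so that the slice $\{x:\langle x,x_*\rangle=\sqrt q\,n\}$ is nonempty. For $x$ in the slice, put $z=x-\sqrt q\,x_*$, so that $\|z\|^2=vn$.

The uniform measure on the slice has covariance at most $2I$. So the subset $S$ on which $\|Pz\|^2\le4\delta n$ contains at least half of the slice. Let
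$$Z(b)=\sum_{x\in S}\exp\Big(\frac b2z^\top Gz\Big).$$
Then $\frac1n\log\mathbb EZ(b)=h(q)+b^2v^2/4+o(1)$.

The product measure with mean $\sqrt q\,x_*$ is uniform on $S$ and gives it probability at least $1/(2n+2)$. So the Kearns–Saul inequality gives
$$\frac{\mathbb EZ(b)^2}{(\mathbb EZ(b))^2}=\mathbb E_{x,x'\in S}\exp\Big(\frac{b^2\langle z,z'\rangle^2}{2n}\Big)\le(2n+2)\Big(1-\frac{b^2v}{K(q)}\Big)^{-1/2}.$$
By Paley–Zygmund and Gaussian concentration, $\frac1n\log Z(b)\to h(q)+b^2v^2/4$ in probability.

The same limit holds in a neighborhood of $b$. A Chernoff bound then shows that most of $Z(b)$ comes from points with $z^\top Gz=(bv^2+o(1))n$. There are thus at least $\exp(n(h(q)-b^2v^2/4-o(1)))$ such points.

For $x\in S$, both $\|Px-\sqrt q\,x_*\|$ and $\|P^\perp x-z\|$ are at most $3\sqrt{\delta n}$. Therefore $x^\top W''x=2qn+z^\top Gz+O(\sqrt\delta)n$. ∎

**Remark 7.2.** Take $P=x_*x_*^\top/n$. Then $W''$ has norm $2+o(1)$ and differs from $G$ by a matrix of bounded rank, so it is quasirandom with high probability. For $\beta>\beta_*$, Lemma 7.1 and (2) give $f_\beta(W'')\ge F(\beta)-o(1)$. For $\beta\le\beta_*$, the GOE itself attains $F$. So Theorem 1.5 is sharp, with no complexity assumption.

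*Proof of Theorem 1.7.* Let $\delta>0$ be small. On input $W$, proceed as follows.

1. Reject unless every eigenvalue of $W$ is within $o(1)$ of the corresponding semicircle quantile. Choose the tolerance so that a GOE matrix passes with high probability.
2. Let $P$ project onto the top $\lfloor\delta n\rfloor$ eigenvectors of $W$. Draw an independent GOE matrix $G$.
3. Form $W'$ by keeping all eigenvalues of $W$ and these top eigenvectors. Replace the other eigenvectors, in order, by those of $P^\perp GP^\perp$ on the range of $P^\perp$.
4. Run the assumed certification algorithm on $W'$, and accept if it certifies the claimed bound.

The new eigenvectors are Haar distributed on the range of $P^\perp$. So if $W$ is a GOE matrix, then so is $W'$, and we accept with high probability.

Now fix any $W$ that passes the first step and has $x_*^\top Wx_*\ge(2-\eta)n$ for some $x_*\in\{\pm1\}^n$. Its eigenvalues on the range of $P^\perp$ are at most $2-c(\delta)$, for some $c(\delta)>0$. If $\eta<c(\delta)\delta$, then $\|P^\perp x_*\|^2\le\delta n$ for large $n$.

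The matrices $W'$ and $W''$ have a common eigenbasis. Comparing their eigenvalues with semicircle quantiles shows that, with high probability, $\|W'-W''\|$ is bounded by a quantity that tends to $0$ with $\delta$.

Let $q$ be the maximizer for $\beta$. By (2), Lemma 7.1 applies with $b$ slightly larger than $\beta$. Choose first $b-\beta$ and then $\delta$ small enough. With high probability,
$$\frac1n\log N_{\alpha(\beta)}(W')>\mathsf s(\beta)-\varepsilon .$$
This also gives $f_\beta(W')>\mathsf s(\beta)+\beta\alpha(\beta)/2-\varepsilon=F(\beta)-\varepsilon$. A certification algorithm cannot output a false bound, so we reject. ∎
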